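# Four-coloring $P_6$-free graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Spirkl and Zhong proved, in a series of two papers, that 4-precoloring extension is solvable in polynomial time on graphs with no induced six-vertex path. We give a short proof of the whole theorem, using only 2-SAT, the minimax theorem and two basic facts about VC-dimension. The proof also solves list 4-coloring on these graphs whenever one pattern of lists on a five-vertex path is absent.

## 1. Introduction

A graph is *$P_t$-free* if it has no induced path on $t$ vertices. For fixed $k$, $k$-coloring is polynomial on $P_5$-free graphs [9], and list 3-coloring is polynomial on $P_7$-free graphs [2]. Huang [10] showed that 5-coloring $P_6$-free graphs and 4-coloring $P_7$-free graphs are NP-complete. List 4-coloring is NP-complete on $P_6$-free graphs [8]. Chudnovsky, Spirkl and Zhong settled the remaining case with at least four colors.

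**Theorem 1** ([4, 5]). *There is a polynomial-time algorithm that, given a $P_6$-free graph and a 4-coloring of some of its vertices, extends it to a 4-coloring of the graph or determines that no extension exists.*

Theirs is the only proof I know of. Part II [5] reduces the problem to "excellent" precolorings with a seed of bounded size, and Part I [4] solves that special case. Both parts use [2]. We prove Theorem 1 in full, and hence also the theorem of Part I, without using any result of [2, 4, 5].

We prove slightly more. Given lists $A(v)$, call an induced path $v_1\dots v_5$ *critical* if there are colors $i\ne j$ with
$$A(v_1)\cap\{i,j\}=\{i\},\qquad \{i,j\}\subseteq A(v_2)\cap A(v_3)\cap A(v_4),\qquad A(v_5)\cap\{i,j\}=\{j\}.$$

**Theorem 2.** *There is a polynomial-time algorithm that, given a $P_6$-free graph with lists $A(v)\subseteq\{1,2,3,4\}$ and no critical path, finds a coloring from the lists or determines that none exists.*

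Full lists have no critical path, so Theorem 1 follows from Theorem 2 and the next lemma.

**Lemma 3.** *Take a $P_6$-free graph with lists and no critical path. Color some vertices, remove their colors from the lists of their neighbors, and delete them. The resulting instance has no critical path.*

*Proof.* Suppose $v_1\dots v_5$ has become critical. By symmetry, $j$ was removed from the list of $v_1$, so $v_1$ has a deleted neighbor $p$ of color $j$. Since $j$ remains in the lists of $v_2,\dots,v_5$, the path $pv_1\dots v_5$ is an induced $P_6$. ∎

**What is new.** The main new tool is Lemma 5: a constant-size guess shrinks a list in every member of a suitable family of pairwise touching triples. Its consequence, Lemma 6, replaces the successive reductions to clean, tidy, orderly, spotless and smooth precolorings in [4]. Lemmas 4 and 6, with Step 2 below, replace [5]. One more use of Lemma 4 replaces the insulating cutsets of [4]. The gain is in simplicity, not speed: the algorithm is deterministic, but its exponent is an enormous constant.

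**What is borrowed.** The overall plan comes from [4, 5]: guess a bounded set, turn components into modules, reach an "orthogonal" configuration, replace modules by stable sets, and finish with 2-SAT. Choosing vertices with maximal neighborhoods, as in Lemma 4, is a device used in [5, 9]. The first half of the proof of Lemma 5 adapts the heavy-vertex branching of the quasi-polynomial algorithms in [7, 12]. The second half combines minimax with VC-dimension, as in [1, 3, 11].

## 2. Conventions and tools

Colorings are proper, and respect the lists when lists are given. Write $[k]=\{1,\dots,k\}$. A *pair* is a set $Q$ of two colors, and $\bar Q=[4]\setminus Q$.

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. A vertex outside $X$ is *complete* to $X$ if it is adjacent to all of $X$, and *mixed* on $X$ if it has both a neighbor and a non-neighbor in $X$. A *module* is a nonempty set on which no vertex is mixed. We identify components with their vertex sets.

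The *traces* of a set family on $X$ are the intersections of its members with $X$. Its *VC-dimension* is the largest size of a set $X$ on which it has $2^{|X|}$ traces. We use four standard results.

* **2-SAT** is solvable in polynomial time. Hence so is coloring from lists of size at most two [6].
* **Minimax** [14]. Suppose that, in a finite real matrix, for every probability distribution on the rows some column has expectation at least $\delta$. Then for some distribution on the columns, every row has expectation at least $\delta$.
* **Sauer–Shelah** [13]. A family of VC-dimension at most $d$ has at most $(n+1)^d$ traces on any $n$-element set.
* **Sampling** [15]. For all $d$ and $\varepsilon>0$ there is an $m\ge1$ with the following property. Let $\mathcal A$ be a family of VC-dimension at most $d$ on a finite probability space. Then there is a nonempty sequence of at most $m$ points in which the frequency of each member of $\mathcal A$ is within $\varepsilon$ of its probability.

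## 3. The structural lemmas

In this section $G=(V,E)$ is $P_6$-free, $k\in\{3,4\}$, and $c:V\to[k]$ is a fixed coloring. A vertex is *$T$-colored* if its color is in $T$. Let $W(S)$ be the set of vertices with no neighbor in $S$. A *bounded extension* of $R\subseteq V$ is a superset whose size is bounded by a function of $|R|$ alone.

### Making modules

**Lemma 4.** *Let $T\subseteq[k]$. Every set $S_0$ of $T$-colored vertices has a bounded extension $S$, consisting of $T$-colored vertices, such that no $T$-colored vertex is mixed on a component of $G[W(S)]$.*

*Proof.* For each $s\in S_0$ and $i\in T$, add to $S_0$ one neighbor of $s$ of color $i$, if there is one. Call the result $S_1$, and put $W_1=W(S_1)$. We claim:

$(*)$ There is no induced path $zw_1w_2w_3$ with $z\notin W_1$, $c(z)\in T$ and $w_1,w_2,w_3\in W_1$.

Such a $z$ is not in $S_1$, since it has a neighbor in $W_1$. If $z$ has a neighbor $s\in S_0$, let $s'$ be the chosen neighbor of $s$ of color $c(z)$. Otherwise $z$ has a neighbor $s\in S_1\setminus S_0$, and we let $s'\in S_0$ be a neighbor of $s$. In both cases $s'szw_1w_2w_3$ is an induced $P_6$. This proves $(*)$.

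For each $s\in S_1$, $i\in T$ and $j\in[k]$, consider the neighbors of $s$ of color $i$. If there are any, choose one with the most neighbors of color $j$ in $W_1$. Add the chosen vertices to $S_1$ to obtain $S$.

Suppose a $T$-colored vertex $z$ is mixed on a component of $G[W(S)]$. Then $z\notin W(S)$, and there is an edge $xy$ in $W(S)$ with $z$ adjacent to $x$ and not to $y$. If $z\in W_1$, then $z$ has a neighbor $r\in S\setminus S_1$, and $rzxy$ contradicts $(*)$. So $z$ has a neighbor $s\in S_1$.

Let $r$ be the vertex chosen for $(s,c(z),c(x))$. Since $x$ is adjacent to $z$ and not to $r$, the choice of $r$ gives a vertex $w\in W_1$ of color $c(x)$ adjacent to $r$ and not to $z$. The pairs $r,z$ and $w,x$ are nonadjacent, having equal colors. If $w$ is adjacent to $y$, then $rwyx$ contradicts $(*)$. Otherwise $wrszxy$ is an induced $P_6$. ∎

### Shrinking lists

For $R\subseteq V$, the *$R$-class* of $v$ is the set of all $u\in V$ with $N(u)\cap R=N(v)\cap R$. Define
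$$L_R(v)=\begin{cases}\{c(v)\}&\text{if $c$ is constant on the $R$-class of $v$,}\\ [k]\setminus c(N(v)\cap R)&\text{otherwise.}\end{cases}$$
The following properties are immediate.

* $L_R$ is constant on $R$-classes, and $c(v)\in L_R(v)$.
* Enlarging $R$ can only shrink the lists.
* No neighbor of $v$ in $R$ has its color in $L_R(v)$.
* If $|L_R(v)|\ge2$, every color missing from $L_R(v)$ appears on a neighbor of $v$ in $R$.

Given $R$, a set $S$ *hits* a triple of vertices if $L_{R\cup S}(v)\neq L_R(v)$ for some $v$ in the triple. Two triples *touch* if a vertex of one is adjacent to a vertex of the other.

**Lemma 5.** *There is an absolute constant $\kappa$ with the following property. Let $V_1,V_2,V_3$ be $R$-classes whose lists $L_1,L_2,L_3$ pairwise intersect. Let $\mathcal F\subseteq V_1\times V_2\times V_3$, and suppose any two members of $\mathcal F$, equal or not, touch. Then some set of at most $\kappa$ vertices hits every member of $\mathcal F$.*

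*Proof.* We first count neighborhoods. For colors $i\ne j$, the family $\{N(v)\cap c^{-1}(j):c(v)=i\}$ has VC-dimension at most two. Indeed, vertices $v_1,v_2,v_3$ of color $i$ with traces $\{u_1\},\{u_1,u_2\},\{u_2,u_3\}$ on a set $\{u_1,u_2,u_3\}$ of color $j$ would give an induced path $v_1u_1v_2u_2v_3u_3$. By Sauer–Shelah, for every $X\subseteq V$,
$$|\{N(v)\cap X:v\in V\}|\le 4(|X|+1)^6. \tag{1}$$
In particular, the neighborhoods have bounded VC-dimension. Let $m$ be their sampling constant for $\varepsilon=1/72$. We may assume $\mathcal F\neq\emptyset$.

*First half: for every distribution $\mu$ on $\mathcal F$, some set of at most $m$ vertices hits a subfamily of measure at least $1/36$.*

Draw triples $x,x'$ independently from $\mu$. They touch, so there are $p,q\in[3]$ such that $x_p$ is adjacent to $x'_q$ with probability at least $1/9$. By symmetry assume $|L_p|\le|L_q|$. These lists intersect and there are at most four colors, so
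$$|L_p\setminus L_q|\le1. \tag{2}$$
For $u\in V$, let $w(u)$ be the probability that $u$ is adjacent to $x'_q$. The mean of $w(x_p)$ is at least $1/9$, so $w(x_p)\ge1/18$ with probability at least $1/18$.

Suppose some $u$ has $w(u)\geq1/36$ and $c(u)\in L_q$. Then $\{u\}$ hits every triple $x'$ with $x'_q$ adjacent to $u$, and we are done. So suppose there is no such $u$.

Sampling from the distribution of $x'_q$ gives a set $S$ of at most $m$ vertices such that $w$ varies by at most $1/36$ on each $S$-class. Consider a triple $x$ with $w(x_p)\ge1/18$. Every $u$ in the $(R\cup S)$-class of $x_p$ has $w(u)\geq1/36$, and hence $c(u)\in L_p\setminus L_q$. By (2), this class is monochromatic. Its new list is disjoint from $L_q$, so it differs from $L_p$. Thus $S$ hits every such $x$.

*Second half: from a constant fraction to everything.*

Let $\Omega$ be the collection of all sets of at most $m$ vertices. For $x\in\mathcal F$, put $\Omega_x=\{S\in\Omega:S\text{ hits }x\}$. By minimax, some distribution on $\Omega$ gives every $\Omega_x$ probability at least $1/36$.

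For $x\in\mathcal F$, whether a given $S$ hits $x$ depends only on the three sets $N(x_p)\cap S$. By (1), the family $\{\Omega_x\}$ therefore has at most $(4(dm+1)^6)^3$ traces on any $d$ elements of $\Omega$. This is less than $2^d$ for large $d$, so its VC-dimension is bounded by an absolute constant.

Sampling with $\varepsilon=1/72$ gives a constant number of elements of $\Omega$, at least one in each $\Omega_x$. Their union hits every triple. ∎

Consider a family of color sets, each of size at least two, and let $|T|\ge3$. Call the family *$T$-simple* if

* some color of $T$ belongs to none of its members, or
* it equals $\{Q,\bar Q\}$ for some pair $Q$ (which requires $k=4$).

This property survives deleting members, and shrinking members to sets of size at least two.

**Lemma 6.** *Let $T\subseteq[k]$ with $|T|\ge3$, and let $S\subseteq R_0\subseteq V$, where $S$ consists of $T$-colored vertices. Then $R_0$ has a bounded extension $R$ such that, whenever $T\subseteq L_R(y)$, the family*
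$$\{L_R(a): a\in N(y)\setminus W(S),\ |L_R(a)|\ge2\}$$
*is $T$-simple. The same then holds for every superset of $R$.*

*Proof.* For any set $R$, write $L=L_R$. Call $(y,a,b)$ a *fork for $R$* if

* $a,b\in N(y)$,
* $L(a)$ and $L(b)$ have size at least two and intersect, and
* $L(a)\cap L(y)$ and $L(b)\cap L(y)$ are incomparable under inclusion.

The three lists of a fork pairwise intersect.

We claim that two forks $(y,a,b)$ and $(y',a',b')$ touch if corresponding vertices are in the same $R$-classes. Some color lies in $L(b)\cap L(y)$ but not in $L(a)$. Hence some $s\in R$ is adjacent to $a,a'$ and to none of $b,b',y,y'$. Similarly, some $t\in R$ is adjacent to $b,b'$ and to none of $a,a',y,y'$. If the forks do not touch, we find an induced $P_6$:

* $y\,a\,s\,t\,b'\,y'$, if $st\in E$;
* $t\,b\,a\,s\,a'\,y'$, if $st\notin E$ and $ab\in E$;
* $b\,y\,a\,s\,a'\,y'$, if $ab\notin E$.

This proves the claim. Applying Lemma 5 to each of the at most $8^{|R|}$ triples of classes that contains a fork, we obtain a bounded extension of $R$ that hits every fork for $R$. Starting with $R_0$, do this twelve times to obtain $R_0\subseteq\dots\subseteq R_{12}$. We show that $R_{12}$ works.

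Let $T\subseteq L_{R_{12}}(y)$. Let $\mathcal D_h$ consist of all sets of at least two colors contained in $L_{R_h}(a)$ for some $a\in N(y)\setminus W(S)$. No member contains $T$, because each such $a$ has a neighbor in $S$. Thus $|\mathcal D_0|\le10$. The families $\mathcal D_h$ decrease, and the list of $y$ changes at most once. So for some $h<12$, both $\mathcal D_h=\mathcal D_{h+1}$ and $L_{R_h}(y)=L_{R_{h+1}}(y)$.

Each maximal member of $\mathcal D_h=\mathcal D_{h+1}$ is then the list of a neighbor of $y$ whose list does not change in this step. Since every fork for $R_h$ is hit, *any two intersecting maximal members have comparable traces on $T$.*

Suppose $\mathcal D_h$ covers $T$. The traces of its maximal members are nonempty proper subsets of $T$ that cover $T$, so two of them are incomparable. The corresponding members are disjoint, and hence are $Q$ and $\bar Q$ for some pair $Q$. A third maximal member would meet both, so its trace would be comparable with both $Q\cap T$ and $\bar Q\cap T$. Only the traces $\emptyset$ and $T$ have that property. Thus $\mathcal D_h=\{Q,\bar Q\}$.

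In either case $\mathcal D_h$ is $T$-simple. For every $R\supseteq R_{12}$, the family in the statement is a subfamily of $\mathcal D_h$. ∎

## 4. Replacing modules, and three colors

Let $D$ be a module of a $P_6$-free graph $H$ with lists. Let $I$ be a set containing every color that occurs both in a list on $D$ and in a list on $N(D)$. Let $\mathcal C$ be a set of colorings of $H[D]$. Call $X\subseteq I$ *unavoidable* if every member of $\mathcal C$ uses a color of $X$.

To *replace* $D$, delete it and add a stable set of *proxies*: for each unavoidable $X$, one vertex with list $X$ and neighborhood $N(D)$. For every other $X\subseteq I$, store a member of $\mathcal C$ that avoids $X$.

**Lemma 7.** *The new graph is $P_6$-free. A coloring of $H$ whose restriction to $D$ is in $\mathcal C$ gives a coloring of the new graph, unchanged outside $D$, in which each proxy takes a color used on $D$. Conversely, every coloring of the new graph yields a coloring of $H$.*

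*Proof.* No two vertices of $P_6$ have the same neighborhood. So an induced $P_6$ contains at most one proxy, which could be exchanged for a vertex of $D$. The second assertion is the definition of unavoidable.

For the last, let $X$ be the set of colors of $I$ used on $N(D)$. A proxy with list $X$ could not be colored, so $X$ is not unavoidable. Use the stored coloring of $D$ that avoids $X$. ∎

**Guessing.** Our algorithms assume that a solution $c$ exists. They *guess* constant-size sets $R$, together with $c|_R$ and $L_R$. Since $L_R(v)$ depends only on $N(v)\cap R$, there are polynomially many possibilities. We try them all, stop any run that exceeds the time bound for a correct guess, and check every output. It is therefore enough to find a coloring when the guess is correct.

We may also assume that $G$ is connected and has at least two vertices. Apply Lemma 4 with $T=[k]$ and $S_0$ a single vertex, and call the result $S_{[k]}$. Then $W(S_{[k]})\ne V$. So each component of $G[W(S_{[k]})]$ is a module of $G$ with a vertex complete to it, and **$c$ uses at most $k-1$ colors on it**.

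We first recover a known special case of [2].

**Proposition 8.** *List coloring with colors from $[3]$ is solvable in polynomial time on $P_6$-free graphs.*

*Proof.* Apply Lemma 6 with $T=[3]$ and $S=R_0=S_{[3]}$, and guess $S$, $R$ and $L=L_R$. Intersect the input lists with $L$. Color and delete the vertices with $|L(v)|=1$, updating their neighbors' lists. Let $U$ be the set of remaining vertices.

Every vertex with $L(v)=[3]$ lies in a component $C$ of $G[W(S)]$. By Lemma 6, the lists on $N(C)\cap U$ are all contained in one pair $I$. Replace each such $C\cap U$, taking $\mathcal C$ to be its colorings with at most two colors. The unavoidable sets are found by 2-SAT. All lists now have size at most two, so 2-SAT finishes the job. ∎

## 5. Proof of Theorem 2

### Step 1. The guess

Let $c$ be a solution of the instance $(G,A)$. Starting with $S_{[4]}$ as above, construct the following sets.

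1. Apply Lemma 6 with $T=[4]$ and $S=R_0=S_{[4]}$. Call the result $R^*$, and put $L^*=L_{R^*}$.
2. For each set $T$ of three colors, apply Lemma 4 to the $T$-colored vertices of $R^*$, obtaining $S_T$. Then apply Lemma 6 with $T$, $S=S_T$ and $R_0=R^*\cup S_T$. Let $R$ be the union of the four results, and put $L=L_R$.
3. For each pair $Q$, apply Lemma 4 with color set $Q$ to the $Q$-colored vertices of $R$, obtaining $S_Q$.

All these sets have constant size. Guess them, their colors, $L^*$ and $L$. Write $W_T=W(S_T)$ whenever $|T|\geq2$.

We now know the colors of

* the guessed vertices,
* the vertices with $|L(v)|=1$, and
* the vertices mixed on a component of $G[W_T]$ with $|T|=3$, which by Lemma 4 have the unique color outside $T$.

Color and delete all these vertices. Let $U$ be the set of remaining vertices, and let $A'$ be the lists obtained from $A$ by removing the colors of deleted neighbors. By Lemma 3, $(G[U],A')$ has no critical path.

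For $v\in U$ we have $A'(v)\subseteq L(v)\subseteq L^*(v)$ and $|L(v)|\ge2$. The construction also gives
$$T\subseteq L(v)\ \Rightarrow\ v\in W_T\ \Rightarrow\ T\subseteq L^*(v)\qquad(|T|=3), \tag{3}$$
$$Q\subseteq A'(v)\ \Rightarrow\ v\in W_Q\ \Rightarrow\ Q\subseteq L(v)\qquad(|Q|=2). \tag{4}$$

A *cell* is a component of $G[W_{[4]}]$ containing a vertex with $L^*(v)=[4]$. Every such vertex lies in a cell. Cells are modules of $G$, there are no edges between them, and $c$ uses at most three colors on each. Lemma 6 gives two facts.

**(A)** For every cell $C$, the $L^*$-lists on $N(C)\cap U$ form a $[4]$-simple family.

**(B)** If $|T|=3$ and $T\subseteq L(y)$, the $L$-lists on $(N(y)\cap U)\setminus W_T$ form a $T$-simple family.

### Step 2. Covering the large lists by modules

Call $v\in U$ *big* if $|L(v)|\geq3$. For $D\subseteq U$, put $\partial D=N(D)\cap U$. A color is *contested* at $D$ if it occurs in an $L$-list on $D$ and in an $L$-list on $\partial D$. Call $D$

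* *narrow* if at most two colors are contested at $D$;
* *orthogonal* if $\{L(v):v\in\partial D\}=\{Q,\bar Q\}$ for some pair $Q$.

**Claim 1.** *In polynomial time we can find disjoint modules of $G[U]$, each narrow or orthogonal, that cover all big vertices.*

*Proof.* For $|T|=3$, a *$T$-piece* is a component $D$ of $G[U\cap W_T]$ that contains a vertex $y$ with $T\subseteq L(y)$ and is not contained in a cell. It is a module of $G[U]$, since we deleted the vertices mixed on components of $G[W_T]$. By (B), the $L$-lists on $\partial D$ form a $T$-simple family. So $D$ is narrow or orthogonal, provided the color outside $T$ is uncontested. We check this next.

If $D$ meets no cell, then $L^*(v)=T$ throughout $D$ by (3), as required.

Suppose $D$ meets a cell $C$. Since $D$ is connected, some $w\in D\setminus C$ has a neighbor in $C$, and so is complete to $C$. By (3), $T\subseteq L^*(w)$. Hence (A) gives
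$$\bigcup_{v\in N(C)\cap U}L^*(v)=T. \tag{5}$$
No vertex of $S_T$ has a neighbor in $C$. Such a vertex would be adjacent to $w$ if it were in $C$, and complete to $C$ otherwise, and both contradict $D\subseteq W_T$. Thus $C\subseteq W_T$, and so $C\cap U\subseteq D$. It follows that $\partial D\subseteq N(C)$. By (5), the color outside $T$ is again uncontested.

Distinct pieces are disjoint. Indeed, if $T\neq T'$, a common vertex of a $T$-piece and a $T'$-piece has $L^*$-list $[4]$ by (3). It lies in a cell, and (5) gives $T=T'$, a contradiction.

Now let $C$ be a cell that meets $U$ but meets no piece. We show that the module $D=C\cap U$ is narrow or orthogonal. By (A), either $D$ is orthogonal or all $L$-lists on $\partial D$ lie in one set $T$ of three colors. In the latter case there are two possibilities.

* Some $T$-colored $r\in R$ has a neighbor in $C$. Then $r$ is complete to $C$, or lies in $C$ and is complete to $\partial D$. Either way $c(r)$ is uncontested, so $D$ is narrow.
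* Otherwise any $y\in D$ has $T\subseteq L(y)$. Its component in $G[U\cap W_T]$ is not a piece, so it lies in $C$. Hence $\partial D$ is disjoint from $W_T$. By (B), the lists on $\partial D$, which lie in $T$, miss a color of $T$. So $D$ is narrow.

Take these sets $C\cap U$ together with all pieces. They are disjoint and cover every vertex of $U$ that lies in a cell. By (3), every other big vertex lies in a piece. ∎

Keep only those modules of Claim 1 that contain a big vertex, and call them *units*.

### Step 3. Removing the narrow units

In $(G[U],A')$, replace each narrow unit $D$, taking $I$ to be its set of contested colors. The proxies use only colors from $L$-lists on $D$, so a replacement creates no new contested color at another unit. The unavoidable sets are computed as follows.

* If $D=C\cap U$ for a cell $C$, let $\mathcal C$ consist of its colorings with at most three colors, and use Proposition 8.
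* If $D$ is a $T$-piece, let $\mathcal C$ consist of all its colorings. To test $X\subseteq I$, remove $X$ from the lists in $G[D]$. For each cell $C$ meeting $D$, the module $C\cap U$ has a vertex of $D$ complete to it, so it receives at most three colors in any coloring of $G[D]$. Replace it within $G[D]$ as in the first case, with $T$ in the role of $I$, as (5) permits. All lists now lie in $T$, and Proposition 8 applies.

Let $H$ be the resulting $P_6$-free graph, and continue to write $A'$ for its lists. By Lemma 7, it is enough to color $H$. Moreover, $c$ gives a coloring of $H$, also denoted $c$, in which every proxy has a color used on its unit.

Call a vertex of an orthogonal unit a *switch*. It is a *$Q$-switch*, and equally a $\bar Q$-switch, if the lists around its unit are $Q$ and $\bar Q$. Call a vertex of $U$ *plain* if it lies in no unit. Plain vertices and proxies have lists of size at most two.

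Every unit is a module containing a big vertex, so no other unit is adjacent to an orthogonal unit. Therefore:

**(C)** Every neighbor in $H$ of a $Q$-switch is a switch of the same unit, or a plain vertex with $L$-list $Q$ or $\bar Q$.

Two adjacent $Q$-switches have a common neighbor with $L$-list $Q$ and another with $L$-list $\bar Q$. So exactly one of the two is $Q$-colored.

### Step 4. Isolating the switches

For $v\in V(H)$, let $\langle v\rangle$ be the unit of $v$ if $v$ is a proxy, and $\{v\}$ otherwise. For a pair $Q$, consider the subgraph of $H$ induced by the vertices $v$ with $\langle v\rangle\cap W_Q\ne\emptyset$. A *$Q$-block* is a component of this subgraph that contains a $Q$-switch.

**Claim 2.** *Let $B$ be a $Q$-block, and let $v$ be a vertex of $H$ that is not a switch.*

*(a) If $v\in B$, then $A'(v)\subseteq Q$.*

*(b) If $v\in N_H(B)$ and $|A'(v)|=2$, then $c(v)\notin Q$.*

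*Proof.* (a) If $v$ is plain, then $L(v)=Q$ by (4). If $v$ is a proxy, it has a neighbor $u\in B$. By (4), both $\langle u\rangle$ and $\langle v\rangle$ contain a vertex whose $L$-list contains $Q$. So $Q$ is the set of contested colors of the narrow unit $\langle v\rangle$.

(b) Let $z\in B$ be a $Q$-switch. Choose one vertex of $\langle u\rangle\cap W_Q$ for each $u\in B$. These vertices lie in a single component $Z$ of $G[W_Q]$, which contains $z$. The set $\langle v\rangle$ is disjoint from $W_Q$.

If $v$ is adjacent to $z$, then $A'(v)=\bar Q$ by (C) and (4). Otherwise every vertex of $\langle v\rangle$ is mixed on $Z$, so by Lemma 4 none is $Q$-colored. ∎

Simultaneously for all $Q$, $B$ and $v$ as in (b), remove $Q$ from the list of $v$. Call the new lists $A''$. The coloring $c$ respects them, and the lists of switches are unchanged. We have gained the following property.

**(D)** If $B$ is a $Q$-block, $v\in N_H(B)$ is not a switch, and $|A''(v)|=2$, then $A''(v)=\bar Q$.

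### Step 5. Reduction to 2-SAT

The following vertices are *free*. Each has two *options*.

* A $Q$-switch $z$ has the options $A'(z)\cap Q$ and $A'(z)\cap\bar Q$, called side $Q$ and side $\bar Q$.
* A non-switch $v$ in no block, with $A''(v)=\{i,j\}$ of size two, has the options $\{i\}$ and $\{j\}$.

A *selection* $\sigma$ gives each free vertex one of its options as its list, and gives every other vertex its list $A''(v)$. All $\sigma$-lists have size at most two. Call $\sigma$ *consistent* if

1. adjacent switches take opposite sides, and
2. for each set $F$ of at most two free vertices, the subgraph induced by $F$ and all non-free vertices is colorable from the $\sigma$-lists.

The selection that agrees with $c$ is consistent. Each requirement involves at most two binary choices, and can be evaluated by coloring from lists of size at most two. So we can find a consistent selection $\sigma$ by 2-SAT. By the next claim, one more application of 2-SAT colors $H$.

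**Claim 3.** *If $\sigma$ is consistent, then $H$ is colorable from the $\sigma$-lists.*

*Proof.* By condition 2, no list is empty and no two adjacent vertices have the same singleton list. For a pair $Q$, let $V_Q=\{v:\sigma(v)=Q\}$. Every vertex of $V_Q$ lies in a $Q$-block. For a switch this follows from (4). Any other vertex of $V_Q$ is non-free, so it lies in some block, and Claim 2(a) applies.

If there is an edge between $V_Q$ and $V_{Q'}$ with $Q'\ne Q$, then $Q'=\bar Q$. This follows from (C) if an end is a switch, and from Claim 2(a) and (D) otherwise. Such edges impose no constraint. It is therefore enough to color each component $K$ of each $H[V_Q]$, together with those neighbors of $K$ whose $\sigma$-list is a singleton in $Q$.

Suppose this fails for some $K$, and let $B$ be the $Q$-block containing $K$. Let $J$ be a minimal uncolorable induced subgraph of the graph formed by $K$ and these neighbors. All its lists are nonempty subsets of $Q$.

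If $J$ is not bipartite, then by minimality it is an induced odd cycle. If $J$ is bipartite, then two vertices with singleton lists force different 2-colorings of it. By minimality, $J$ is then an induced path between two such vertices, and its internal vertices have list $Q$. Since $H$ is $P_6$-free, $J$ is a triangle, a 5-cycle, or a path on at most five vertices.

By condition 2, $J$ contains at least three free vertices. A free non-switch in $J$ would lie in $N_H(B)$ and have a two-element $A''$-list meeting $Q$, contrary to (D). So $J$ contains three switches. Each lies in $K$ or has a neighbor in $K$, so by (C) it is a $Q$-switch, and it has taken side $Q$. By condition 1, these switches are pairwise nonadjacent.

Hence $J$ is a path $v_1\dots v_5$ in which $v_1,v_3,v_5$ are switches. By (C), neither $v_2$ nor $v_4$ is a proxy, so $J$ is an induced path of $G[U]$. As $J$ is uncolorable, the lists $\sigma(v_1)=A'(v_1)\cap Q$ and $\sigma(v_5)=A'(v_5)\cap Q$ are different singletons. The $A'$-lists of $v_2,v_3,v_4$ contain $Q$. Thus $J$ is a critical path of $(G[U],A')$, contrary to Step 1. ∎

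By Lemma 7, the coloring of $H$ yields a coloring of $(G[U],A')$. Together with the colors fixed in Step 1, this is a coloring of $(G,A)$. There are polynomially many guesses, and each is processed in polynomial time. This proves Theorem 2, and with it Theorem 1. ∎
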